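\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathcal D}

\title{A short proof of the star-comb lemma for infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strong connectivity, infinite digraph, butterfly minor, star, comb, shortest path}

\begin{document}

\begin{abstract}
Reich proved that if $U$ is an infinite vertex set in a strongly connected directed graph, then some butterfly minor with all its teeth in $U$ is shaped by a star, is shaped by a comb, or is a chain of triangles.

We give a short, self-contained proof. We make shortest paths unique, take a limit of the shortest paths from a root to $U$ and back, and read off the minor from the places where these paths leave and rejoin their limit.
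\end{abstract}

\maketitle

\section{Introduction}

An infinite connected graph has a vertex of infinite degree or contains a ray. The star-comb lemma \cite[Lemma~8.2.2]{diestel} ties this alternative to any prescribed infinite vertex set $U$: the graph contains a subdivided infinite star or a comb whose teeth all lie in $U$. The \emph{teeth} of a subdivided star are its leaves. A \emph{comb} consists of a ray and infinitely many disjoint, possibly trivial, paths that start on the ray and otherwise avoid it. Its \emph{teeth} are the far ends of these paths, and its \emph{junctions} are its vertices of degree~$3$ and its teeth of degree~$2$.

For strongly connected directed graphs, B\"urger and Melcher \cite[Lemma~3.2]{bm} found stars and combs that are oriented as arborescences. Reich obtained strongly connected substructures, in the form of butterfly minors, first for finite \cite{finite} and then for infinite directed graphs \cite{infinite}. Hamann and Heuer \cite[Theorem~3.4]{hh} gave a short proof of the finite result in the case that no set $U$ is prescribed. Our subject is the infinite theorem, for whose statement we recall the directed graphs of \cite{infinite}.

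We write $\DD(G)$ for the directed graph that has two opposite edges in place of each edge of a graph $G$. If $G$ is a path, then $\DD(G)$ is a \emph{double path}. A \emph{hair} at a vertex $v$ is a possibly trivial double path that starts in $v$ and meets the rest of the directed graph only there. Its other end is its \emph{tip}. A \emph{dominated directed ray} is an out-ray $v_1v_2\dots$ together with the edges $(v_i,v_1)$ for $i\ge2$, or the reverse of this directed graph.

A directed graph is \emph{shaped by a star} if it is
\begin{itemize}
\item $\DD(S)$ for a subdivided infinite star $S$, with the teeth of $S$ as teeth,
\item a dominated directed ray, with all its vertices as teeth, or
\item a dominated directed ray with a non-trivial hair at every vertex, with the tips as teeth.
\end{itemize}
It is \emph{shaped by a comb} if, for some comb $C$, it is $\DD(C)$ or arises from $\DD(C)$ by replacing every junction $j$ with a directed triangle. In the second case the two or three branches of $C$ at $j$ are attached to distinct vertices of the triangle, and if $j$ is a tooth, then $j$ is the remaining vertex. The teeth are those of $C$.

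Finally, a \emph{chain of triangles} consists of disjoint directed triangles $a_ib_ic_ia_i$ for $i\in\NN$, the edges $(c_i,c_{i+1})$ and $(a_{i+1},a_i)$, and a hair at every $b_i$. Its teeth are the tips of these hairs.

\begin{thm}[Reich \cite{infinite}]\label{main}
Let $D$ be a strongly connected directed graph and let $U\subseteq V(D)$ be infinite. Then $D$ has a butterfly minor with all teeth in $U$ that is shaped by a star, is shaped by a comb, or is a chain of triangles.
\end{thm}

None of these outcomes can be omitted \cite[Section~6]{infinite}.

The proof in \cite{infinite} builds a strongly connected centre of one of four types, with paths from the centre to $U$. It then chooses return paths, and a separate section untangles these from the outgoing paths. It uses the undirected star-comb lemma, Ramsey's theorem, repeated rerouting of paths, and a classification from \cite{finite} of the butterfly minors that preserve three given vertices.

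We need none of these tools. We fix a system of unique shortest paths, so that any two of our paths intersect in a simple way from the start. We then define the centre as the limit of the outgoing and the return paths \emph{together}. Every vertex outside the centre lies on only finitely many of these paths, so there is nothing to untangle.

The plan of attaching $U$ to a centre is Reich's, and the final contractions in Cases~1--3 below are adapted from \cite[Sections~4 and~5]{infinite}. The intersection pattern in Lemma~\ref{laced} is that of the \emph{laced paths} of Hatzel, Kreutzer, Protopapas, Reich, Stamoulis and Wiederrecht \cite[Lemma~4.3]{hatzel} and of the \emph{knit rays} of \cite{infinite}; see also Berger, Carter and Seymour \cite[11.2]{bcs}. Breaking ties by powers of two is a standard device, and the consistency of unique shortest paths is folklore; see Bodwin \cite{bodwin}.

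Section~\ref{sec:prelim} introduces butterfly minors, geodesics and ears. We construct the centre in Section~\ref{sec:centre} and prove Theorem~\ref{main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on paths are directed, finite and possibly trivial. The edges of an \emph{out-ray} or \emph{out-arborescence} point away from its root, and those of an \emph{in-ray} or \emph{in-arborescence} point towards it. Words such as `first', `last' and `precedes' always refer to the direction of the edges, as do the symbols $xP$, $Py$ and $xPy$ for segments of a path or ray $P$. `Almost all' means all but finitely many.

\subsection{Butterfly minors}

As in \cite{infinite}, we use the tree-like models of Amiri, Kawarabayashi, Kreutzer and Wollan \cite{akkw}. A directed graph $H$ is a \emph{butterfly minor} of $D$ if there are disjoint \emph{branch sets} $I_v\cup O_v\subseteq D$, one for each $v\in V(H)$, such that
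\begin{itemize}
\item $I_v$ is an in-arborescence, $O_v$ is an out-arborescence, and they share precisely their root, and
\item every edge $(v,w)$ of $H$ is represented by an edge of $D$ from $O_v$ to $I_w$.
\end{itemize}
We identify $v$ with the root of its branch set, which gives meaning to the phrase `teeth in $U$', and say that the branch set is \emph{contracted onto} $v$.

Edges may also be represented by paths whose interiors avoid each other and all branch sets, since the interior of the path for $(v,w)$ can be added to $O_v$. In particular, we may suppress subdividing vertices.

We may also take butterfly minors in several steps. Indeed, let $G$ be a butterfly minor of $D$. An in-arborescence $I\subseteq G$ lifts to one in $D$ with the same root: take $I_x$ for all $x\in V(I)$ and, for every edge $(x,y)$ of $I$, the edge representing it and the path in $O_x$ from $x$ to the tail of that edge. Out-arborescences lift symmetrically, and these lifts turn a model in $G$ into a model in $D$ with the same roots.

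\subsection{Geodesics}

To prove Theorem~\ref{main}, we may replace $U$ by a countably infinite subset, and $D$ by a union of $x$--$y$ paths, one for each ordered pair $x,y\in U$. So \emph{we assume throughout that $D$ is countable and strongly connected}.

Give the $i$th edge of $D$ the weight $2^i$. Weights are positive integers, so for all vertices $x,y$ there is a lightest $x$--$y$ walk, and it is a path. It is unique, because distinct finite edge sets have distinct weights. We denote it by $[x,y]$. A path or ray $P$ is \emph{geodesic} if
\begin{equation}\label{cons}
xPy=[x,y]\quad\text{whenever $x$ precedes $y$ on $P$.}\tag{$\ast$}
\end{equation}
Every lightest path is geodesic, since replacing a segment by a lighter one would give a lighter walk.

\begin{lem}\label{laced}
Let $P$ be a geodesic path or out-ray, and let $Q$ be a geodesic path or in-ray. Then the weak components $Z_1,Z_2,\dots$ of $P\cap Q$, numbered along $P$, are paths, and $Q$ traverses them in the opposite order.
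\end{lem}

\begin{proof}
Each component is a segment of both $P$ and $Q$, and it is finite because $Q$ contains no out-ray. If $x\in Z_i$ preceded $y\in Z_j$ on both $P$ and $Q$ for some $i\ne j$, then $xPy=[x,y]=xQy$ would join $Z_i$ to $Z_j$ in $P\cap Q$.
\end{proof}

Thus $P$ runs from the last vertex of $Z_i$ to the first vertex of $Z_{i+1}$, and $Q$ runs from the last vertex of $Z_{i+1}$ to the first vertex of $Z_i$. We call these segments \emph{links}. Their interiors avoid each other and all the components. In $P\cup Q$, each $Z_i$ is entered only at its first vertex and left only at its last, so it can be contracted onto \emph{any} of its vertices $z_i$. The components and links then form a subdivision of $\DD(z_1z_2\dots)$.

\subsection{Ears}

An \emph{ear} of a subgraph $A\subseteq D$ through a vertex $u$ is a union $E=[s,u]\cup[u,t]$ in which $[s,u]$ meets $A$ precisely in $s$ and $[u,t]$ meets $A$ precisely in $t$. It is \emph{closed} if $s=t$ and \emph{open} otherwise.

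\begin{lem}\label{ear}
Without changing $A$, we can contract $E$ to a hair at $s$ if $E$ is closed, and to a path $swt$ with $w\notin A$ and a hair at $w$ if $E$ is open. In both cases the tip of the hair is $u$.
\end{lem}

\begin{proof}
Let $Z_1,\dots,Z_k$ be the components of $[s,u]\cap[u,t]$, as in Lemma~\ref{laced}. Then $Z_k=\{u\}$, so the components and links contract to a double path from $z_1$ to $u$. If $E$ is closed, then $Z_1=\{s\}$ and we are done. Otherwise no $Z_i$ meets $A$. The segment of $[s,u]$ leading to $Z_1$ and the segment of $[u,t]$ leading away from $Z_1$ then represent the edges $(s,w)$ and $(w,t)$, where $w:=z_1$.
\end{proof}

A \emph{thread} of $A$ is a path each of whose edges is, in $A$, the only edge leaving its tail and the only edge entering its head.

\begin{obs}\label{close}
If $s$ and $t$ are the ends of a thread $L$ of $A$, then $A\cup E$ has a butterfly minor that arises from $A$ by changing the length of $L$ and attaching a hair with tip $u$ at a vertex of the new thread.
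\end{obs}

\begin{proof}
Apply Lemma~\ref{ear}. If $s=t$, we are done. If $L$ runs from $s$ to $t$, delete its edges and inner vertices and use $swt$ instead. If $L$ runs from $t$ to $s$, it is entered only at $t$ and left only at $s$, so we can contract it to one vertex. This vertex and $w$ span a $2$-cycle, which extends the hair at $w$.
\end{proof}

We refer to this operation as \emph{closing} the ear. Afterwards both $s$ and $t$ denote the vertex at which the hair is attached.

\section{Constructing the centre}\label{sec:centre}

\begin{lem}\label{centre}
There are distinct vertices $u_1,u_2,\ldots\in U$, a vertex $r$, a geodesic path or out-ray $R^+$ starting in $r$, and a geodesic path or in-ray $R^-$ ending in $r$ such that the following hold for $P_n:=[r,u_n]$, $Q_n:=[u_n,r]$ and $A:=R^+\cup R^-$.
\begin{enumerate}
\item\label{c1} Every vertex of $R^+$ lies on almost all $P_n$, and every other vertex lies on only finitely many. The same holds for $R^-$ and the $Q_n$.
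\item\label{c2} Either $R^+\cap R^-=\{r\}$, or $R^+\cap R^-$ is infinite and $r\in U$.
\item\label{c3} For $m\neq n$, the subgraphs $P_m\cup Q_m$ and $P_n\cup Q_n$ have no common vertex outside $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any $r\in U$ and any sequence of distinct vertices $u_n\in U$. As $D$ is countable, a diagonal argument gives a subsequence for which every vertex lies on almost all or on only finitely many $P_n$, and likewise for the $Q_n$.

Let $X$ be the set of vertices that lie on almost all $P_n$. For $v\in X$, the path $[r,v]$ is an initial segment of almost all $P_n$ by \eqref{cons}. So its vertices lie in $X$, and of any two such paths one extends the other. Their union $R^+$ is therefore a geodesic path or out-ray with vertex set $X$. Define $R^-$ symmetrically. Then \eqref{c1} holds.

If $R^+\cap R^-$ is finite, let $r'$ be the last vertex of $R^+$ on $R^-$. Discard the finitely many $n$ with $r'\notin P_n\cap Q_n$, and replace $r$ by $r'$. By \eqref{cons}, this removes the common initial segment before $r'$ from $R^+$ and all $P_n$, and the common terminal segment after $r'$ from $R^-$ and all $Q_n$. So \eqref{c1} is preserved, and \eqref{c2} holds.

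Each $P_n\cup Q_n$ is finite, and by \eqref{c1} each vertex outside $A$ lies in only finitely many of them. Hence a greedily chosen subsequence satisfies \eqref{c3}.
\end{proof}

We call $A$ the \emph{centre}. Properties \eqref{c1}--\eqref{c3} survive when we pass to a subsequence of $(u_n)$ and renumber, which we shall do freely.

Let $s_n$ be the last vertex of $P_n$ in $A$, and let $t_n$ be the first vertex of $Q_n$ in $A$. Then
\[
E_n:=s_nP_n\cup Q_nt_n
\]
is an ear of $A$ through $u_n$. By \eqref{c3} these ears are disjoint outside $A$, so we can apply Lemma~\ref{ear} to all of them at once. Further, let $p_n$ be the last vertex of $P_n$ on $R^+$. A sequence of vertices \emph{escapes} if no vertex occurs in it infinitely often.

\begin{obs}\label{escape}
Every sequence whose $n$th term lies in $P_n-R^+$ or in $Q_n-R^-$ escapes. If $R^+$ is a ray, then $(p_n)$ and $(s_n)$ escape. If $R^-$ is a ray, then $(t_n)$ escapes.
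\end{obs}

\begin{proof}
The first claim follows from \eqref{c1}. Every finite initial segment of $R^+$ is an initial segment of almost all $P_n$, so $(p_n)$ escapes if $R^+$ is a ray. Then so does $(s_n)$, since $s_n=p_n$ or $s_n\in P_n-R^+$. The last claim is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We keep the notation of Section~\ref{sec:centre}. In Cases~1--3 we assume that $R^+\cap R^-=\{r\}$. By passing to a subsequence, we ensure that the answers to the questions `$s_n\in R^+$?' and `$t_n\in R^-$?' do not depend on $n$.

Finitely many escaping sequences in $A$ can be \emph{spaced} by passing to a further subsequence. By this we mean that no term is $r$ and that, on each of $R^+$ and $R^-$, all terms with index $n$ are closer to $r$ than all terms with index $n+1$.

\medskip\noindent
\textbf{Case 1: $s_n\in R^+$ and $t_n\in R^-$.}
The centre is a branch set with out-arborescence $R^+$ and in-arborescence $R^-$. The ears leave it from $R^+$ and enter it in $R^-$. So applying Lemma~\ref{ear} and contracting $A$ onto $r$ turns every $E_n$ with $u_n\ne r$ into a non-trivial hair at $r$. This gives $\DD(S)$ for a subdivided star $S$ with all teeth in $U$.

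\medskip\noindent
\textbf{Case 2: exactly one of $s_n\in R^+$ and $t_n\in R^-$ holds.}
Reversing all edges interchanges the two possibilities and preserves being shaped by a star. So we may assume that $s_n\in R^+$ and $t_n\in R^+-r$. We may also assume that closing $E_n$ along $R^+$ gives a trivial hair for all $n$ or for no $n$.

Let $q_n$ be the last vertex of $Q_n$ on $R^+-r$. Both $t_n$ and $q_n$ lie in $Q_n-R^-$, so $(t_n)$ and $(q_n)$ escape. Hence $R^+$ is a ray, and $(s_n)$ escapes too. We space these three sequences. Odd indices will supply the teeth, and even indices the edges back to the root.

Let $T$ be the union of the paths $q_nQ_n=[q_n,r]$ for even $n\ge4$. The only edge of $T$ leaving a vertex $v\neq r$ is the first edge of $[v,r]$, so $T$ is an in-arborescence rooted at $r$. It meets $R^+$ precisely in $r$ and in its leaves $q_4,q_6,\dots$.

For odd $n$, the ear $E_n$ avoids $T$ by \eqref{c3} and the spacing. Moreover, the segments of $R^+$ between $s_n$ and $t_n$ are disjoint threads of $R^+\cup T$. Closing these ears gives hairs at vertices $w_n$ of $R^+$, and the order along $R^+$ is
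\[
r,\ w_1,\ w_3,\ q_4,\ w_5,\ q_6,\ \dots.
\]
Contract the in-arborescence $(T-\{q_4,q_6,\dots\})\cup rR^+w_1$ onto $w_1$, and contract $w_nR^+q_{n+1}$ onto $w_n$ for each odd $n\geq3$; see Figure~\ref{fig}. The remaining segments of $R^+$ represent the edges $(w_n,w_{n+2})$, and the edge of $T$ leaving $q_{n+1}$ represents $(w_n,w_1)$. We obtain a dominated directed ray with a hair at every vertex. The tips lie in $U$, and either all or none of the hairs are trivial, so this minor is shaped by a star.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\draw[->] (0,0)--(9,0) node[right]{$R^+$};
\draw[line width=2.5pt] (8.3,-.9)--(0,-.9)--(0,0)--(1.5,0);
\draw[line width=2.5pt] (3.5,0)--(4.7,0) (6.5,0)--(7.7,0);
\foreach \x/\n in {1.5/1,3.5/3,6.5/5}{
  \fill (\x,0) circle (2.5pt);
  \draw[<->] (\x,.1)--(\x,.9) node[above]{$u_{\n}$};
  \node[above left] at (\x,0) {$w_{\n}$};}
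\node[left] at (0,0) {$r$};
\draw[->] (4.7,0) node[above]{$q_4$} -- (4.7,-.83);
\draw[->] (7.7,0) node[above]{$q_6$} -- (7.7,-.83);
\node[right] at (8.4,-.9) {$T$};
\begin{scope}[yshift=-4.2cm]
\draw[->] (0,1)--(1,2)--(9,2) node[right]{$R^+$};
\draw[->] (9,0) node[right]{$R^-$} -- (1,0)--(.05,.95);
\node[left] at (0,1) {$r$};
\foreach \x/\n/\m in {2/1/2,6/3/4}{
  \draw[line width=2.5pt] (\x,2)--(\x+2,2) (\x,0)--(\x+2,0);
  \fill (\x,1) circle (2pt);
  \draw[->] (\x,0) node[below]{$s_{\n}$} -- (\x,.9);
  \draw[->] (\x,1) node[left]{$w_{\n}$} -- (\x,1.93);
  \node[above] at (\x,2) {$t_{\n}$};
  \draw[<->] (\x+.1,1)--(\x+.9,1) node[right]{$u_{\n}$};
  \draw[->] (\x+2,2) node[above]{$p_{\m}$} -- (\x+2,.07);
  \node[below] at (\x+2,0) {$d_{\m}$};}
\end{scope}
\end{tikzpicture}
\caption{Case~2 (top) and Case~3 (bottom). Thick parts are contracted, and double arrows are hairs.}
\label{fig}
\end{figure}

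\medskip\noindent
\textbf{Case 3: $s_n\notin R^+$ and $t_n\notin R^-$.}
Now $s_n\in R^--r$ and $t_n\in R^+-r$, so the ears are open. The vertex $s_n$ comes after $p_n$ on $P_n$. Let $d_n$ be the first vertex of $P_n$ after $p_n$ that lies in $A$. Then $p_nP_nd_n$ is a path from $R^+$ to $R^--r$ with no inner vertex in $A$.

The sequences $(t_n)$, $(s_n)$ and $(d_n)$ escape by the first part of Observation~\ref{escape}. Hence $R^+$ and $R^-$ are rays, and $(p_n)$ escapes too. We space these four sequences.

For each odd $n=2i-1$, contract $E_n$ to a path $s_nw_nt_n$ with a hair at $b_i:=w_n$. Contract $t_nR^+p_{n+1}$ to a vertex $c_i$ and $d_{n+1}R^-s_n$ to a vertex $a_i$; see Figure~\ref{fig}. We represent the edges of a chain of triangles as follows:
\begin{gather*}
(a_i,b_i)\text{ by }s_nw_n,\qquad
(b_i,c_i)\text{ by }w_nt_n,\qquad
(c_i,a_i)\text{ by }p_{n+1}P_{n+1}d_{n+1},\\
(c_i,c_{i+1})\text{ by }p_{n+1}R^+t_{n+2},\qquad
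(a_{i+1},a_i)\text{ by }s_{n+2}R^-d_{n+1}.
\end{gather*}
Each of these paths leaves one branch set at its last vertex and enters another at its first. By \eqref{c3} and the spacing, their interiors avoid each other, the branch sets and the hairs. So we have a chain of triangles with teeth $u_1,u_3,\dots$.

\medskip\noindent
\textbf{Case 4: $R^+\cap R^-$ is infinite.}
By Lemma~\ref{laced}, the centre consists of the components $Z_1=\{r\},Z_2,\dots$ of $R^+\cap R^-$ and the links between them. Every $Z_i$ is a thread of $A$, and so is the interior of every link.

Since $R^+$ and $R^-$ are rays, $(s_n)$ and $(t_n)$ escape. So we may assume that there are disjoint finite intervals $J_n\subseteq\{2,3,\dots\}$ such that $s_n$ and $t_n$ lie in the part of $A$ formed by the $Z_i$ with $i\in J_n$ and the links between these. These parts are disjoint, so we can treat each ear $E_n$ separately. We write $s:=s_n$ and $t:=t_n$.

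Apply Lemma~\ref{ear} to $E_n$. If $s$ and $t$ lie in the same $Z_i$ or in the interior of the same link, close the ear, so that $s=t$. Now every $Z_i$ contains at most one vertex of $\{s,t\}$. Contract each $Z_i$ onto a vertex $z_i$, choosing $z_i\in\{s,t\}$ where possible. The centre becomes a subdivision of $\DD(z_1z_2\dots)$. We claim that the ear yields one of the following, with $i,j\in J_n$ and a hair with tip $u_n$:
\begin{itemize}
\item[(a)] a hair at a vertex $z_i$;
\item[(b)] a directed triangle that contains two vertices $z_i\neq z_j$, replaces the part of the centre between them, and has a hair at its third vertex.
\end{itemize}

If $s=t$ is an inner vertex of a link, then this link and the opposite link form a cycle through $s$ and two vertices $z_i,z_{i+1}$. Suppressing its other vertices gives~(b).

Otherwise $s$ and $t$ are not inner vertices of the same link. If $s$ is an inner vertex of a link, contract the part of that link up to $s$ onto its first vertex. If $t$ is an inner vertex of a link, contract the part of that link from $t$ onwards onto its last vertex. This is allowed, since the ear enters no inner vertex of the former link and leaves no inner vertex of the latter. Now $s=z_i$ and $t=z_j$ for some $i,j\in J_n$.

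If $i=j$, the ear has become a hair at $z_i$, which is~(a). If $i\ne j$, the ear is a path $z_iwz_j$ with a hair at $w$. Of the links between $z_i$ and $z_j$, delete those that point from $z_i$ towards $z_j$. The others form a $z_j$--$z_i$ path, which we suppress to an edge. This gives~(b) and proves the claim.

One of (a) and (b) occurs for infinitely many $n$. Keep only the ears with these indices, perform the operations above for all of them, contract every remaining $Z_i$ to a vertex, and suppress the inner vertices of all remaining links.

With outcome (a) we obtain $\DD(C)$ for a comb $C$. With outcome (b) the triangles are disjoint and avoid $z_1$. Shrinking each of them to a point leaves $\DD(C)$ for a comb $C$ whose junctions are exactly these points, so our minor arises from $\DD(C)$ by replacing every junction with a triangle in the required way. In both cases the minor is shaped by a comb and its teeth are among the $u_n$. Its initial vertex $z_1=r$ lies in $U$ by \eqref{c2}, and may be counted as a further tooth.

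\medskip
By \eqref{c2} the four cases are exhaustive, and Theorem~\ref{main} follows. \qed

\end{document}
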